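# Exact limits on carrier induced ferromagnetism in diluted local-moment systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rigorous bounds are derived for the diluted ferromagnetic Kondo lattice model on the simple cubic lattice, with quantum spins $S$, ion concentration $x$, carrier concentration $n$ and interband exchange $J$. Neither an effective medium nor an effective Heisenberg model is used. The electronic part is controlled by a differential inequality for the carrier density, and the magnetic part by an expansion in complex hopping amplitudes. The main results are: 1) for every $0<x<1$ and $J>0$, $T_C\le\exp(-n^{-1/3+o(1)})$ as $n\to0$, so that any dilution pushes $T_C$ below every power of $n$; 2) if a single ion binds a carrier and $n/x$ stays below one, $T_C\le\exp(-cx^{-1/3})$ as $x\to0$; 3) below the threshold for percolation with steps of length $r$, $T_C=O(J^{-r})$ at strong coupling; and 4) in a diluted system the ground state is unsaturated for every Fermi energy between the bottom of the spectrum and the host band edge.

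## I. Introduction

In diluted magnetic semiconductors such as Ga$_{1-x}$Mn$_x$As, a small number of carriers couples randomly placed local moments [1]. The measured saturation magnetization often falls short of the value expected from the Mn content [2]. The minimal model for these materials is the diluted Kondo lattice model (KLM).

Tang and Nolting [3] treated this model with an interpolating self-energy, the coherent potential approximation (CPA) and a modified RKKY mapping. They concluded that very few carriers suffice for ferromagnetism and that $T_C$ passes through a maximum as a function of $n$. They also found that the saturated state becomes unstable at a critical $n/x$, and that dilution lowers $T_C$ while widening the ferromagnetic range. Dynamical mean-field theory [4] and later CPA work [5] likewise replace the disorder by an effective medium.

Other approaches retain the positions of the ions. Local RPA calculations for an effective classical Heisenberg model indicate that $T_C$ vanishes at large $J$ when the ions do not percolate [6], whereas Monte Carlo data on small clusters decrease much more slowly [7]. Numerical studies find that disorder often destabilizes the collinear state [8]. Closest to our main result is the polaron percolation theory of Kaminski and Das Sarma [9], which has a precursor in Ref. [10]. It assumes carriers localized with a fixed radius $a_B$ and estimates $T_C\propto\exp(-0.86/a_Bn^{1/3})$.

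To our knowledge, none of these trends has been proved for the microscopic model. Here we obtain exact statements for the Hamiltonian of Ref. [3], including all spin-flip terms. The main one is an upper bound on $T_C$ with the exponent $1/3$ of polaron percolation. Localization is not assumed, and there is no Coulomb potential to produce it. It arises from rare clusters of ions, however weak the coupling and however slight the dilution. Our bounds on $T_C$ are upper bounds only. We do not prove that $T_C>0$.

Section II defines the model and develops the methods. Section III contains the four results with their proofs and a discussion. Section IV is a summary.

## II. Model

Energies are measured in units of the hopping integral, so the free bandwidth is $W=12$, and $k_B=1$. Site $i$ carries a spin $\mathbf S_i$ if $p_i=1$ and no spin ($\mathbf S_i=0$) if $p_i=0$. The $p_i$ are independent with mean $x$. In a cube $\Lambda\subset\mathbb Z^3$ with open boundaries, the grand-canonical Hamiltonian is

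$$
H=-\sum_{\langle ij\rangle\sigma}(c^\dagger_{i\sigma}c_{j\sigma}+\text{h.c.})+(6+V-E)\sum_i n_i-J\sum_i\mathbf S_i\cdot\boldsymbol\sigma_i-\sum_iB_iS_i^z. \tag{1}
$$

Here $\boldsymbol\sigma_i$ is the carrier spin, $J>0$ and $V=JS/2$. The chemical potential $E$ is counted from the bottom of the spectrum. The probing fields $B_i$ vanish unless stated otherwise. An overbar denotes the disorder average.

The pressure $P(E)=\lim T|\Lambda|^{-1}\ln Z$ is nonrandom and convex. We say that $E$ *belongs to* $n$ if $n$ lies between the left and right derivatives of $P$ at $E$. This allows for phase separation.

We call the system *paramagnetic* at $(E,T)$ if there are $C,\xi<\infty$ such that, for all $\Lambda$, $i$ and $L$,

$$
\overline{\sup|\langle S_i^zO\rangle|}\le Ce^{-L/\xi}. \tag{2}
$$

The supremum runs over all fields that vanish within sup-distance $L$ of $i$, and over all operators $O$ of norm at most one built from the moments beyond that distance.

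Equation (2) gives exponential decay of $\overline{|\langle\mathbf S_i\cdot\mathbf S_j\rangle|}$. It also excludes a spontaneous magnetization. Indeed, switching off a uniform field $B$ within distance $L$ changes $\langle S_i^z\rangle$ by at most $2\beta S^2B(2L+1)^3$, and one lets $\Lambda\to\mathbb Z^3$, $B\to0$ and $L\to\infty$ in this order.

We define $T_C(n)$ as the lowest temperature above which (2) holds for all $E$ belonging to $n$. It bounds the Curie temperature, and also any Néel or spin-glass temperature defined by two-spin correlations.

### A. The polarized band and its tail

For one carrier on a magnetic site, the largest eigenvalue of $\mathbf S_i\cdot\boldsymbol\sigma_i$ is $S/2$. Hence

$$
Vn_i-J\mathbf S_i\cdot\boldsymbol\sigma_i\ge V(1-p_i)n_i . \tag{3}
$$

The relevant comparison operator is therefore

$$
h=-\Delta+V(1-p)\ge0, \tag{4}
$$

where $\Delta$ is the lattice Laplacian. It describes a majority carrier in the saturated ferromagnet. The host band begins at energy $V$.

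Let $\mathcal N(\omega)$ be the integrated density of states of $h$. For $0<x<1$ it has a Lifshitz tail: by Theorem 1.3 of Ref. [11], there is a constant $c_L\in(0,\infty)$ with

$$
\lim_{\omega\downarrow0}\omega^{3/2}\ln\mathcal N(\omega)=-c_L . \tag{5}
$$

Let $\lambda_\ell$ be the lowest eigenvalue of $h$ restricted to a cube of $\ell^3$ sites. Then

$$
\frac{\operatorname{Prob}(\lambda_\ell\le\omega)}{(\ell+1)^3}\le\mathcal N(\omega)\le\ell^3\operatorname{Prob}\Big(\lambda_\ell\le\omega+\frac{30}{\ell^2}\Big). \tag{6}
$$

The left inequality follows from the min-max principle, applied to cubes separated by one layer of sites.

For the right inequality, let $\chi_a$ be the translates of the normalized ground state of $-\Delta$ in the cube, whose energy is at most $30/\ell^2$. Then $\sum_a\chi_a^2=1$, and the IMS localization formula gives $h\ge\sum_a\chi_ah\chi_a-30/\ell^2$. Thus $h>\omega$ on functions that vanish on all cubes with lowest eigenvalue at most $\omega+30/\ell^2$. The number of eigenvalues up to $\omega$ cannot exceed the number of sites covered by those cubes.

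### B. The local carrier density

The first tool is a thermal version of the Schrödinger inequality for the square root of the density [12].

**Lemma 1.** *Replace the hopping amplitudes in (1) by real numbers $t_{ij}$ with $|t_{ij}|\le\rho$, and allow arbitrary fields. Put $\phi_i=\langle n_i\rangle^{1/2}$, with $\phi_i=0$ outside $\Lambda$. For every $\gamma\ge0$,*

$$
\phi_i\Big[\big(6+V(1-p_i)-E-\gamma\big)\phi_i-\rho\sum_{j\sim i}\phi_j\Big]\le Te^{-\beta\gamma}. \tag{7}
$$

*Proof.* Write $c=c_{i\sigma}$ and $u_\sigma=\langle c^\dagger c\rangle$. Jensen's inequality in the eigenbasis of $H$ gives the energy–entropy balance [13],

$$
\beta\langle c^\dagger[H,c]\rangle\ge u_\sigma\ln\frac{u_\sigma}{1-u_\sigma}\ge u_\sigma\ln u_\sigma .
$$

The local spins commute with $c$, so

$$
-\sum_\sigma c_{i\sigma}^\dagger[H,c_{i\sigma}]=(6+V-E)n_i-J\mathbf S_i\cdot\boldsymbol\sigma_i-\sum_{j\sigma}t_{ij}c_{i\sigma}^\dagger c_{j\sigma}.
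$$

We bound the expectation of this operator from below by (3) and by $|\sum_\sigma\langle c^\dagger_{i\sigma}c_{j\sigma}\rangle|\le\phi_i\phi_j$. From above it is bounded by

$$
T\sum_\sigma u_\sigma\ln(1/u_\sigma)\le\gamma\phi_i^2+Te^{-\beta\gamma},
$$

because $u\ln(1/u)\le\beta\gamma u+e^{-\beta\gamma-1}$. ∎

### C. Decoupling of the moments

The second tool converts a small carrier density into paramagnetism. Clusters of strongly coupled regions are organized as in expansions for the Griffiths regime [14], and only the cluster at the observable is extracted, as in Ref. [15]. The hopping is not small in the present problem. We obtain a small parameter from analyticity in the hopping amplitudes instead.

Divide $\mathbb Z^3$ into cubic blocks of side $R$. Assign each bond to the block containing its lower endpoint. Let $Q_b$ be the cube of 27 blocks centered on block $b$.

Suppose that each block is declared good or bad according to the ions in the $5^3$ blocks centered on it. Suppose also that each good block is given a subset $\Gamma_b$ of its bonds, with hopping operator $K_b$. Let $H(s)$ be obtained from $H$ by the replacements $K_b\to s_bK_b$.

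**Lemma 2.** *There is an absolute constant $\varepsilon_0>0$ such that the system is paramagnetic if the following hold for some $\rho>1$ and some integer $m\ge1$.*

*(i) Each block is bad with probability at most $\varepsilon_0$, and $\rho^{1-m}/(\rho-1)\le\varepsilon_0$.*

*(ii) If all blocks of $Q_b$ are good, every self-avoiding path in $Q_b$ from $b$ to the outermost layer of $Q_b$ contains at least $m$ bonds from a single set $\Gamma_{b'}$ with $b'\subset Q_b$.*

*(iii) For all $\Lambda$, all fields and all real $s$ with $|s_b|\le\rho$, the Gibbs state of $H(s)$ satisfies $(1+\rho)\beta|\langle K_b\rangle_s|\le1$ for every good $b$.*

*Proof.* Take $i=0$, in block $b_0$, and $L\ge6R$. Put $X=S_0^zO$ and $F(s)=\operatorname{Tr}Xe^{-\beta H(s)}$. Only the finitely many blocks that meet $\Lambda$, and their neighbors, need be considered.

*Complex amplitudes.* The Hermitian part of $H(s)$ is $H(\operatorname{Re}s)$. The Trotter formula and Hölder's inequality for traces therefore give $|F(s)|\le S\,Z(\operatorname{Re}s)$. For real $s$, the Peierls–Bogoliubov inequality gives

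$$
\ln Z(s)-\ln Z\le\beta\sum_b|1-s_b|\,|\langle K_b\rangle_s| .
$$

Suppose that at most $k$ of the complex numbers $s_b$ differ from one, and that all $|s_b|\le\rho$. Then (iii) yields

$$
|F(s)|\le Se^{k}Z. \tag{8}
$$

*Terms that vanish.* Expand $F$ in the Dyson series in all hopping operators, keeping the on-site terms in the exponent. The series converges absolutely, and each term is labeled by a sequence of bonds.

Let $Y$ be the set of sites connected to $0$ by these bonds. If $Y$ lies within distance $L$ of $0$, rotate all local and carrier spins in $Y$ by $\pi$ about the $x$ axis. This rotation reverses $S_0^z$ and commutes with every other factor, so the term is zero. A nonzero term thus contains a self-avoiding path from $0$ to a site beyond distance $L$.

*Active clusters.* For a given term, call a block active if it is bad or if the term has degree at least $m$ in $s_b$. Link two blocks if their sup-distance, counted in blocks, is at most three. Let $\mathcal C$ be the linked cluster of active blocks that meets $Q_{b_0}$.

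By (ii), $Q_b$ contains an active block for each block $b$ that the path visits before it reaches distance $L-2R$. Successive active blocks of this kind are linked. Hence $|\mathcal C|\ge L/3R-1$ in every nonzero term.

Let $\partial\mathcal C$ be the set of blocks outside $\mathcal C$ that are linked to it, so that $|\mathcal C\cup\partial\mathcal C|\le343|\mathcal C|$. A term has cluster $\mathcal C$ exactly when the blocks of $\mathcal C$ are active and those of $\partial\mathcal C$ are not.

The sum of all terms of degree at least $m$ in $s_b$, evaluated at $s_b=1$, is

$$
\Pi_bF=\frac1{2\pi i}\oint_{|s_b|=\rho}\frac{F(s)\,ds_b}{s_b^{m}(s_b-1)} .
$$

By (i), $|\Pi_bF|\le\varepsilon_0\sup|F|$. The complementary sum, $F|_{s_b=1}-\Pi_bF$, is bounded by $2\sup|F|$.

If $\partial\mathcal C$ contains a bad block, no term has cluster $\mathcal C$. Otherwise the sum of these terms is obtained by applying $\Pi_b$ to the good blocks of $\mathcal C$, applying the complementary operation to the blocks of $\partial\mathcal C$, and setting $s_b=1$ elsewhere. With (8) we find

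$$
|\langle X\rangle|\le S\sum_{|\mathcal C|\ge L/3R-1}(2e)^{343|\mathcal C|}\,\varepsilon_0^{\,g(\mathcal C)}, \tag{9}
$$

where $g(\mathcal C)$ is the number of good blocks in $\mathcal C$. The right side does not depend on $O$ or on the fields.

*Disorder average.* Blocks whose coordinates agree modulo five are independent. Therefore $k$ given blocks are all bad with probability at most $\varepsilon_0^{k/125}$. Summing over the possible bad subsets of $\mathcal C$ gives

$$
\overline{\varepsilon_0^{\,g(\mathcal C)}}\le(2\varepsilon_0^{1/125})^{|\mathcal C|}.
$$

At most $27(343e)^k$ linked sets of $k$ blocks meet $Q_{b_0}$. For a sufficiently small absolute $\varepsilon_0$, the average of (9) is thus at most $108\,S\,2^{-L/3R}$. ∎

As a first application, take $R=m=1$ and $\rho=1+1/\varepsilon_0$. Declare all blocks good and let $\Gamma_b$ contain all bonds of $b$. Since $\|K_b\|\le6$, the system is paramagnetic above the absolute constant $T_0=6(2+1/\varepsilon_0)$. From now on we assume $T\le T_0$.

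### D. The chemical potential

To work at given $n$ we need an upper bound on $E$. Let $P_0=xT\ln(2S+1)$ be the pressure of the free moments.

Removing the bonds between the cubes of a tiling cannot increase $Z$. This follows from the Peierls–Bogoliubov inequality, because those bonds have zero expectation in the decoupled state. In a cube with $M$ ions, keep only the carrier-free states and the fully polarized one-carrier state of energy $\lambda_\ell-E$. This gives

$$
P(E)-P_0\ge\Phi_\ell:=\frac T{\ell^3}\,\overline{\ln\big[1+(2S+1)^{-M}e^{\beta(E-\lambda_\ell)}\big]} . \tag{10}
$$

In the other direction, (3) bounds $H$ from below by two species of free fermions with one-particle operator $h-E$. If $E$ belongs to $n$, convexity gives $P(E)\le P(E')+n(E-E')$ for every $E'$. Hence

$$
\Phi_\ell\le n(E-E')+2T\int\ln\big(1+e^{\beta(E'-\omega)}\big)\,d\mathcal N(\omega). \tag{11}
$$

Put $\mathcal L=\ln(1/n)$. The choice $E'=-T\mathcal L$ yields

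$$
\Phi_\ell\le n\,[E+T(\mathcal L+2)]. \tag{12}
$$

Since $\Phi_1\ge E-6-V-T\ln(2S+1)$, it follows that $E$ is bounded above for $n\le1/2$. For such $n$ we obtain

$$
\Phi_\ell\le Cn\mathcal L, \tag{13}
$$

with $C$ depending only on $V$ and $S$. Combining (10) and (13), we have for every $\omega$ and $\ell$

$$
E\le\omega+T\ell^3\ln(2S+1)+\frac{Cn\mathcal L\,\ell^3}{\operatorname{Prob}(\lambda_\ell\le\omega)} . \tag{14}
$$

### E. The full criterion

Lemmas 1 and 2 combine into a criterion that refers only to the one-particle operator $h$.

**Lemma 3.** *There is an absolute constant $\varepsilon_1>0$ such that the system is paramagnetic if, for some integer $R\ge1$, some $0<\eta\le1$ and some $\gamma\ge0$, the four numbers*

$$
\operatorname{Prob}(\lambda_{3R}<E+\gamma+\eta),\qquad
\frac{e^{-\eta R/700}}{\eta},\qquad
\frac{R^3e^{-\beta\gamma}}{\eta},\qquad
\beta R^3e^{-R\sqrt\eta/2} \tag{15}
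$$

*are all at most $\varepsilon_1$.*

*Proof.* Call $b$ good if $h\ge E+\gamma+\eta$ on $Q_b$. Let $\Gamma_b$ contain all bonds of $b$, and take $\rho=1+\eta/24$ and $m=\lceil R/27\rceil$. Condition (ii) holds because the path has at least $R$ bonds. Condition (i) follows from the first two numbers in (15), since $\rho^{1-m}/(\rho-1)\le25\eta^{-1}e^{-\eta R/700}$.

For (iii) we use an Agmon weight [16]. Let $d_i$ be the sup-distance from $i$ to the complement of $Q_b$, and set

$$
w_i=\sinh\big(\kappa\min(d_i,R)\big),\qquad\kappa=\sqrt\eta/4 .
$$

Let $h'$ be $h$ with its off-diagonal elements multiplied by $\rho$. Then $h'\ge h-\eta/4$. Multiplying (7) by $w_i^2$ and summing over $i$ gives

$$
\tfrac34\eta\sum_iw_i^2\phi_i^2\le\langle w\phi,(h'-E-\gamma)w\phi\rangle
\le Te^{-\beta\gamma}\sum_iw_i^2+\rho\sum_{\langle ij\rangle}(w_i-w_j)^2\phi_i\phi_j .
$$

On every bond,

$$
(w_i-w_j)^2\le4\sinh^2(\kappa/2)\sqrt{(1+w_i^2)(1+w_j^2)} .
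$$

Moreover $12\rho\sinh^2(\kappa/2)\le\eta/4$. The bond sum, including its prefactor $\rho$, is therefore at most $\frac\eta4\sum_i(1+w_i^2)\phi_i^2$. Here $i$ runs over $Q_b$ and its neighbors, which are at most $125R^3$ sites.

At the endpoints of the bonds in $\Gamma_b$ we have $w_i=\sinh\kappa R$. Using $\phi_i^2\le2$, we obtain

$$
|\langle K_b\rangle_s|\le6\sum_{\text{endpoints}}\phi_i^2\le6R^3\Big[\frac{54\,Te^{-\beta\gamma}}{\eta}+\frac{125}{\sinh^2\kappa R}\Big].
$$

Smallness of the second number in (15) forces $\kappa R\ge1$, so that $\sinh^2\kappa R\ge e^{2\kappa R}/6$. The last two numbers in (15) then give (iii). ∎

## III. Magnetic and Electronic Properties

### A. Low carrier concentration

**Theorem 1.** *Let $0<x<1$ and $J>0$, and let $S$ be arbitrary. For every $\varepsilon>0$ there is an $n_0>0$ such that*

$$
T_C(n)\le\exp\big(-n^{-1/3+\varepsilon}\big)\qquad\text{for }0<n\le n_0 . \tag{16}
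$$

*Proof.* We may assume $\varepsilon<1/3$. We verify (15) in three temperature ranges that together cover $\exp(-n^{-1/3+\varepsilon})\le T\le T_0$.

*(a) $\exp(-n^{-1/3+\varepsilon})\le T\le\mathcal L^{-5}$.* Put $\omega_n=(c_L/\mathcal L)^{2/3}$. By (5), for each fixed $\theta>0$,

$$
\mathcal N(\theta\omega_n)=n^{\theta^{-3/2}+o(1)} .
$$

Let $\zeta=\varepsilon/4$. Apply (14) with $\ell=\lceil\mathcal L\rceil$ and $\omega=(1+\zeta)\omega_n+30/\ell^2$. By (6), the last term of (14) is bounded by a positive power of $n$. The terms $30/\ell^2$ and $T\ell^3$ are $O(\mathcal L^{-2})=o(\omega_n)$. Hence $E\le(1+2\zeta)\omega_n$ for small $n$.

Choose $\gamma=\eta=\zeta\omega_n$ and $R=\lfloor n^{-1/3+\varepsilon/2}\rfloor$. By (6), the first number in (15) is at most

$$
(3R+1)^3\,\mathcal N\big((1+\varepsilon)\omega_n\big)=n^{-1+3\varepsilon/2+(1+\varepsilon)^{-3/2}+o(1)} .
$$

This tends to zero because $(1+\varepsilon)^{-3/2}>1-3\varepsilon/2$.

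The second number tends to zero because $\eta R$ grows like a power of $1/n$. The third does so because $\beta\gamma\ge\text{const}\times\mathcal L^{13/3}$ while $R^3\le e^{\mathcal L}$. The fourth does so because $\ln\beta\le n^{-1/3+\varepsilon}=o(R\sqrt\eta)$.

*(b) $\mathcal L^{-5}\le T\le T_1$, where $T_1\le1$ is a small constant.* Take $\ell=\lfloor\beta^{1/20}\rfloor\le\mathcal L^{1/4}$. A cube is completely filled with ions with probability $x^{\ell^3}=n^{o(1)}$, and in that case $\lambda_\ell\le30/\ell^2$. Equation (14) gives $E\le C_1\beta^{-1/10}$ for small $n$, with $C_1$ independent of $T_1$.

Choose $\gamma=\eta=\beta^{-1/10}$ and $R=\lceil\beta\rceil$. By (5) and (6), the first number in (15) is at most $(3R+1)^3\exp(-c\beta^{3/20})$ with some $c>0$. All four numbers are bounded by functions of $\beta$ that vanish as $\beta\to\infty$. This fixes $T_1$, independently of $n$.

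*(c) $T_1\le T\le T_0$.* Equations (10) and (13) with $\ell=1$ show that $E\to-\infty$ uniformly as $n\to0$. Choose $\eta=1$ and $\gamma=-E-1$. The first number in (15) is then zero. A large fixed $R$ makes the second and fourth small, and the third tends to zero with $n$. ∎

The theorem limits the low-density ferromagnetism found in Ref. [3]. If order exists, it is confined to temperatures below every power of $n$. In particular the curve $T_C(n)$ starts with zero slope, and this holds for every $x<1$.

The proof also shows the mechanism. At the lowest temperatures the Fermi level lies in the Lifshitz tail. The regions that can hold a carrier are then a distance $n^{-1/3+o(1)}$ apart, and the carrier density between them is exponentially small. A single-site effective medium has no such tail.

### B. Strong dilution

A single ion binds a carrier when $V$ exceeds $V_c=1/(-\Delta)^{-1}_{00}\approx3.96$. For the parameters of Ref. [3], $W=1$ eV and $S=5/2$, this means $J\gtrsim0.26$ eV.

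**Theorem 2.** *Let $V>V_c$ and $0<f<1$. There are $c>0$, depending only on $V$, and $x_0>0$ such that*

$$
T_C(n)\le\exp\big(-cx^{-1/3}\big)\qquad\text{for }x\le x_0,\quad 0<n\le fx . \tag{17}
$$

*Proof.* Let $\omega_1=V-E_b$ be the bound level, with $E_b>0$. Put $f'=(1+f)/2$ and $\delta=(f'-f)E_b/10$.

Fix $\ell$ so large that $30/\ell^2\le\delta/8$, and that a cube containing one ion has $\lambda_\ell\le\omega_1+\delta$ for more than a fraction $f'$ of the ion's positions. This is possible because the bound state is square summable. In the following, $x$ is small.

*(a) $\beta\delta\ge2\ln(1/x)$.* Put $y=E-\omega_1$. The cubes with one ion contribute $\Phi_\ell\ge f'x(y-2\delta)$ to (10).

A cube with at most one ion has $\lambda_\ell\ge\omega_1$, so (6) gives $\mathcal N(\omega_1-\delta)=O(x^2)$. Take $E'=\omega_1-2\delta$ in (11) and split the integral at $\omega_1-\delta$. Both parts are $O(x^2)$, since $e^{-\beta\delta}\le x^2$. If $y>0$, we therefore have

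$$
f'(y-2\delta)\le f(y+2\delta)+O(x).
$$

It follows that $y\le E_b/2$, that is, $E\le V-E_b/2$.

Choose $\gamma=E_b/4$, $\eta=\min(1,E_b/4)$ and $R=\lfloor(\varepsilon_1/27x)^{1/3}\rfloor$. A cube without ions has $\lambda_{3R}\ge V$, so the first number in (15) is at most $27R^3x\le\varepsilon_1$. The second number tends to zero, and so does the third, because $e^{-\beta\gamma}\le x^5$. The fourth tends to zero if $\ln\beta\le cx^{-1/3}$ with $c=\frac14\sqrt\eta\,(\varepsilon_1/27)^{1/3}$.

*(b) $\beta\delta<2\ln(1/x)$.* With probability at least $1/2$, a cube of side $\ell$ has no ions and $\lambda_\ell\le V+\delta/8$. Equations (10) and (13) give

$$
e^{\beta(E-V-\delta/8)}\le\text{const}\times x\ln^2(1/x)\le x^{1/2}.
$$

Thus $V-E\ge\frac T4\ln(1/x)\ge\delta/8$. Choose $\gamma=\frac T8\ln(1/x)$, $\eta=\min(1,\delta/16)$ and $R=\lceil\ln(1/x)\rceil$. Then $E+\gamma+\eta\le V$, $e^{-\beta\gamma}=x^{1/8}$ and $\beta=O(\ln(1/x))$. All four numbers in (15) tend to zero. ∎

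Theorem 2 excludes any power law in $x$ for the Curie temperature of a compensated impurity band in the dilute limit.

### C. Strong coupling

Let $x_c(r)$ be the site percolation threshold of $\mathbb Z^3$ when two ions count as connected if they are at most $r$ nearest-neighbor steps apart. The usual threshold is $x_c(1)\approx0.3116$. For $x<x_c(r)$, the probability that a given site is connected to distance $R$ decays exponentially in $R$ [17].

**Theorem 3.** *Let $r\ge1$ be an integer, $0<x<x_c(r)$ and $0<f<1$. There is a constant $C$ such that, for all sufficiently large $J$,*

$$
T_C(n)\le CJ^{-r}\qquad\text{for }0<n\le fx . \tag{18}
$$

*Proof.* We apply Lemma 2 directly. Let $d_i$ now be the number of steps from $i$ to the nearest ion. Call a bond *strong* if $d_i+d_j<r$, and *weak* otherwise. Along a path of strong bonds, the nearest ions form a chain with steps of length at most $r$.

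Call $b$ bad if strong bonds in $Q_b$ connect $b$ to the outermost layer of $Q_b$. By the exponential decay just quoted, this has probability at most $\varepsilon_0$ for some fixed $R>r$. Let $\Gamma_b$ consist of the weak bonds of $b$, and take $m=1$ and $\rho=1+1/\varepsilon_0$. Conditions (i) and (ii) then hold.

Equations (10) and (12) with $\ell=1$ give

$$
x\,[E-6-T\ln(2S+1)]\le nE+2T .
$$

Since $n\le fx$, $E$ is bounded above independently of $V$. Hence $E\le V/4$ for large $V$.

Apply (7) with $\gamma=V/4$ at a nonmagnetic site. It implies that at least one of the inequalities

$$
\phi_i\le\alpha\max_{j\sim i}\phi_j,\qquad\phi_i^2\le\frac{4T}{V}e^{-\beta V/4}
$$

holds, where $\alpha=24\rho/V$. For large $V$ we have $\alpha<1$, and the second inequality implies $\phi_i\le\alpha^r$ because $T\le T_0$. Induction on the distance gives $\phi_i\le\sqrt2\,\alpha^{\min(d_i,r)}$.

On a weak bond, therefore, $\phi_i\phi_j\le2\alpha^r$, and $|\langle K_b\rangle_s|\le12R^3\alpha^r$. Condition (iii) holds for $T\ge12(1+\rho)R^3\alpha^r$. ∎

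Tang and Nolting observed that a larger $J$ lowers $T_C$ at $x=0.1$, although their effective exchange integrals approach finite limits as $J\to\infty$. Theorem 3 shows that the exact $T_C$ tends to zero, at least as fast as $1/J$, throughout $x<x_c(1)$. This proves the trend predicted in Ref. [6], now for quantum spins and with a rate.

Theorems 2 and 3 also hold for the antiferromagnetic coupling $J<0$, with $V=|J|(S+1)/2$. Equation (3) remains true with this $V$. Their proofs use (10) only for cubes with at most one ion, and such cubes still have a one-carrier state of energy $\lambda_\ell-E$.

### D. The ground state

We finally ask whether the saturated state, on which the $T=0$ analysis of Ref. [3] is built, is a ground state. The relevant range is $0<E<V$, where the Fermi level lies below the host band. For $V>12$ this range contains the whole lower correlated band.

**Theorem 4.** *Let $0<x<1$, $J>0$ and $0<E<V$. There is a $\delta>0$ such that, almost surely for large $\Lambda$, every ground state of (1) with $N$ carriers and total spin $S_{\rm tot}$ satisfies*

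$$
S_{\rm tot}\le SM+\tfrac12N-\delta|\Lambda| , \tag{19}
$$

*where $M$ is the number of ions in $\Lambda$.*

*Proof.* The lowest energy at full polarization is $\mathcal E[h]=-\operatorname{tr}(E-h)_+$. By (3) and $h\ge0$, we have $H\ge\mathcal E[h]-EN_\downarrow$. In the member of a multiplet with maximal $S^z_{\rm tot}$, we have $N_\downarrow\le SM+N/2-S_{\rm tot}$. It thus suffices to find a trial state whose energy lies below $\mathcal E[h]$ by an amount proportional to $|\Lambda|$. We construct it from the Heitler–London exchange [18] between two clusters.

*A cluster with one occupied level.* Starting from the empty infinite lattice, add the sites of a large cube as ions, one at a time. Stop when $h$ first has an eigenvalue $\omega<E$. Call the resulting set $\Omega$ and the positive normalized ground state $\psi$.

The rest of the spectrum lies strictly above $E$. Otherwise some vector of energy at most $E$ would vanish at the last added site. It would be a ground state of the preceding operator, whose spectrum starts at or above $E$. This is impossible, because such a ground state has no zeros.

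*Two clusters.* Let $\Omega'$ and $\psi'$ be mirror images of $\Omega$ and $\psi$ in a lattice plane, with $\Omega'$ at a distance of $D$ steps from $\Omega$. Let $h_2$ be the operator with ions on $\Omega\cup\Omega'$. Define

$$
\tau=V\sum_{\Omega'}\psi\psi',\qquad\tau'=V\sum_{\Omega'}\psi^2,\qquad\Theta=\langle\psi,\psi'\rangle .
$$

All three are positive and vanish as $D\to\infty$. Since $\psi'$ is bounded below on $\Omega'$, we have $\tau'=O(\tau^2)$.

The Birman–Schwinger matrix of $h_2$ at energy $E$ tends to two copies of that for one cluster. For large $D$, therefore, $h_2$ has exactly two eigenvalues not exceeding $E$. They are an even level $\omega_+$ and an odd level $\omega_-$, since the functions $\psi\pm\psi'$ have energies close to $\omega$. Indeed,

$$
(h_2-\omega)(\psi\pm\psi')=-V(1_{\Omega'}\psi\pm1_\Omega\psi'),
$$

and the right side has norm $O(\tau)$. The variational principle and Temple's inequality [19], applied in each parity sector, give

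$$
\omega_\pm=\omega+\frac{\mp\tau-\tau'}{1\pm\Theta}+O(\tau^2).
$$

Hence $\omega_++\omega_--2\omega\ge2\tau\Theta-O(\tau^2)$.

To compare $\Theta$ with $\tau$, let $g=(-\Delta+V-\omega)^{-1}$, so that $\psi=Vg1_\Omega\psi$. Then

$$
\tau=V^2\langle1_\Omega\psi,\,g\,1_{\Omega'}\psi'\rangle,\qquad
\Theta=V^2\langle1_\Omega\psi,\,g^2\,1_{\Omega'}\psi'\rangle .
$$

Put $z=6+V-\omega$. A lattice walk of length $k$ contributes $z^{-k-1}$ to $g$ and $(k+1)z^{-k-2}$ to $g^2$. All walks from $\Omega$ to $\Omega'$ have $k\ge D$, so $\Theta\ge D\tau/z$.

Now point the moments on $\Omega$ up and those on $\Omega'$ down. Place an up carrier in $\psi$ and a down carrier in $\psi'$. The spin-flip terms have zero expectation in this state, and its energy is $2\omega+2\tau'-2E$. The gain over the polarized state is

$$
G=\omega_++\omega_--2\omega-2\tau'\ge\frac{2D\tau^2}{z}-O(\tau^2).
$$

Fix $D$ so large that $G>0$.

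*The random system.* Tile $\Lambda$ with cubes of side $4L$. Call a cube special if its only ions are a copy of $\Omega\cup\Omega'$ at its center. For fixed $L$, the special cubes almost surely have positive density. In each of them, cut the bonds leaving the concentric cube of side $2L$. Call the resulting operator $h_{\rm cut}$.

In the polarized Fermi sea, the eigenvalue equations imply

$$
(6+V-E)\phi_i\le\sum_{j\sim i}\phi_j
$$

at nonmagnetic sites. Since $E<V$, $\phi_i$ decays exponentially with the distance to the nearest ion. Using this Fermi sea as a trial state for $h_{\rm cut}$ shows that $\mathcal E[h_{\rm cut}]$ exceeds $\mathcal E[h]$ by at most $o(1)$ per special cube as $L\to\infty$.

By min-max, each inner cube contributes at least $\omega_++\omega_--2E$ to $\mathcal E[h_{\rm cut}]$. Replace its state by the truncated antiparallel state, which has energy $2\omega+2\tau'-2E+o(1)$. The cut bonds have zero expectation in the resulting product state. For a large fixed $L$, this state lies below $\mathcal E[h]$ by at least $G/2$ per special cube. ∎

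Thus the saturated state does not survive up to a positive critical $n/x$. In every diluted system it is already unstable at arbitrarily small filling. The deficit $\delta$ comes from rare configurations and may be very small, so the theorem is compatible with a large partial magnetization.

## IV. Summary

We have bounded the ordering temperature of the diluted Kondo lattice model without approximating the quantum spins, the carriers or the disorder. An inequality for the local density shows that carriers are rare away from the regions that bind them. Analyticity in the hopping amplitudes then turns this into exponential decay of spin correlations.

For every dilution and coupling, $T_C\le\exp(-n^{-1/3+o(1)})$ at low carrier concentration. For a compensated impurity band, $T_C\le\exp(-cx^{-1/3})$ at low ion concentration. Below the range-$r$ percolation threshold, $T_C=O(J^{-r})$ at strong coupling. These bounds make the suppression of $T_C$ by dilution, found within CPA in Ref. [3], exact and quantitative in three limits. In addition, the critical filling for the loss of full saturation is zero.

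The results are asymptotic, and the constants in Lemma 2 are far too crude for numerical estimates in real materials. The polaron picture [9] suggests that the exponent $1/3$ in Theorem 1 is optimal. A matching lower bound, which would require a proof of long-range order, remains open.
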